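\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\dd}{\mathfrak d}
\newcommand{\tY}{\widetilde Y}
\newcommand{\cU}{\mathcal U}

\title{The exact list of T-singularities on I-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Exactly $86$ combinations of non-canonical singularities occur on stable surfaces with $K^2=1$, $p_g=2$, $q=0$ and only T-singularities, and exactly $59$ of them occur on smoothable ones. In particular, there is such a surface whose only singular point has type $\frac1{4d}(1,2d-1)$ if and only if $d\le 29$.
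\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \emph{I-surface} is a stable surface $X$ with $K_X^2=1$, $p_g=2$ and $q=0$. The I-surfaces with canonical singularities form an irreducible family of dimension $28$, whose closure is the main component of the moduli space $\overline{\mathfrak M}_{1,3}$ of stable surfaces. A quotient singularity of a surface in this component must be a T-singularity \cite{KSB}, so one would like to know which T-singularities an I-surface can have.

Franciosi, Pardini, Rana and Rollenske \cite[Thm.~1.1]{FPRR} treated I-surfaces whose only singular point is a non-canonical T-singularity. They showed that its type is $\frac1{18}(1,5)$, $\frac1{25}(1,14)$ or $\frac1{4d}(1,2d-1)$ with $d\le32$, and in the last case they gave examples for $d=1,2,3,9,21,25$. Three combinations of two singularities were then constructed in \cite{CFPRR}. Monreal, Negrete and Urz\'ua \cite{MNU} allowed any number of T-singularities and showed that the surfaces fall into the three series of the table below, with $d\le 32$ in the second and $d\le33$ in the third. These results leave open which members of the series exist. We answer this question completely.

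\begin{thm}\label{thm:main}
Let $X$ be an I-surface with only T-singularities, not all canonical. Then the non-canonical singular points of $X$ are given by a row of the following table, where $d=0$ means that the second point is absent.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{clcl}
\toprule
 & Non-canonical singularities & Range & Construction\\
\midrule
{\rm(a)} & $\frac1{4d}(1,2d-1)$ & $1\le d\le 29$ & \S\ref{sec:index2}\\
{\rm(b)} & $\frac1{18}(1,5)+\frac1{4d}(1,2d-1)$ & $0\le d\le 27$ & Example \ref{ex:b}\\
{\rm(c)} & $\frac1{25}(1,14)+\frac1{9d}(1,3d-1)$ & $0\le d\le 28$ & Example \ref{ex:c}\\
\bottomrule
\end{tabular}
\end{center}
Conversely, each of these $86$ combinations occurs on an I-surface that is smooth elsewhere.
\end{thm}

Thus the bound $32$ in \cite[Thm.~1.1]{FPRR} can be replaced by $29$, and that theorem then becomes an equivalence. For the main component we obtain:

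\begin{cor}\label{cor:moduli}
All surfaces in {\rm(a)} and {\rm(b)} lie in the main component of $\overline{\mathfrak M}_{1,3}$. A combination in {\rm(c)} occurs on a surface of the main component with only T-singularities if and only if $d\in\{0,2\}$.
\end{cor}

The upper bounds come from the Picard number, and the main difficulty is existence in case (a). The expected number of moduli there is $28-d$, and one needs an elliptic surface with $p_g=2$ that has both a long fibre and a second section in a prescribed position. For $d=29$, where the expected dimension is negative, we obtain it as a double cover of a K3 surface. (For I-surfaces covering K3 surfaces, compare \cite{PZ}.) For $d=28$ we solve the equations in characteristic $2$, show that the solution is isolated up to coordinate changes, and lift it by the usual dimension count. Smaller values of $d$ follow by deformation. Long fibres in small characteristic were studied earlier by Sch\"utt and Schweizer \cite{SSw}. All our computations can be checked by hand.

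The division into three series is due to \cite{MNU}. Since the sharp bounds and Corollary \ref{cor:moduli} require the precise configurations of curves, Section \ref{sec:class} includes an independent proof of it, based on plurigenera.

\medskip
\noindent\textbf{Notation and conventions:} The ground field is $\C$ unless stated otherwise. Smoothable means $\Q$-Gorenstein smoothable. Numerical equivalence is written $\equiv$. A string $[b_1,\dots,b_r]$ is a chain of smooth rational curves with self-intersections $-b_1,\dots,-b_r$.

\section{Preliminaries}

\subsection{T-singularities}
A non-canonical T-singularity has type $\frac1{dn^2}(1,dna-1)$ with $n>1$ and $\gcd(a,n)=1$. Its index is $n$, and the exceptional divisor of its minimal resolution is called a \emph{T-string}. The T-strings of index $2$ are $[4]$ and $[3,2,\dots,2,3]$, of length $d$. All others arise from these by repeatedly replacing $[b_1,\dots,b_r]$ with $[b_1+1,b_2,\dots,b_r,2]$ or $[2,b_1,\dots,b_{r-1},b_r+1]$, see \cite[\S3]{KSB}. Hence $\sum(b_i-2)=r-d+2\ge2$, with equality exactly in index $2$. The string of $\frac1{25}(1,14)$ is $[2,5,3]$. That of $\frac1{9d}(1,3d-1)$ is $[5,2]$ or $[4,2,\dots,2,3,2]$, of length $d+1$.

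The discrepancies $-\delta_i$ of a T-string satisfy $0<\delta_i<1$ and
\begin{equation}\label{eq:disc}
b_i\delta_i=b_i-2+\delta_{i-1}+\delta_{i+1}\qquad(\delta_0=\delta_{r+1}=0).
\end{equation}
We call $\delta_i$ the \emph{coefficient} of the $i$-th curve. In index $2$ all coefficients are $\frac12$. For $\frac1{9d}(1,3d-1)$ they are $\frac23,\dots,\frac23,\frac13$.

\begin{lem}\label{lem:coeff}
In a T-string one has $\delta_i\ge\frac12\delta_{i\pm1}$. Moreover $\delta_i\ge\frac12$ if $b_i\ge3$, or if the $i$-th curve lies between two curves with $b_j\ge3$.
\end{lem}
\begin{proof}
The first claim and the case $b_i\ge4$ follow at once from \eqref{eq:disc}. In the remaining cases the curve lies in a substring of length at least $2$ whose ends have $b_j\ge3$. If the minimum $\delta$ of the coefficients on this substring is attained at an inner curve, then by \eqref{eq:disc} it is also attained at both neighbours. So it is attained at an end, where $b_j\delta\ge b_j-2+\delta$. This gives $\delta\ge\frac12$.
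\end{proof}

\subsection{I-surfaces with T-singularities}\label{sec:setup}
Let $X$ be an I-surface with only T-singularities. Let $f\colon\tY\to X$ be the minimal resolution and $\eta\colon\tY\to Y$ the map to the minimal model. The singularities are rational, so $p_g(Y)=2$ and $q(Y)=0$. We write
\[M:=f^*K_X=K_{\tY}+\Delta,\qquad K_{\tY}=\eta^*K_Y+E.\]
The support of $\Delta$ is the union of the T-strings. Summing over these, one has (cf.\ \cite[\S2.2]{FPRR})
\begin{equation}\label{eq:K2}
1=K_X^2=K_{\tY}^2+\sum_j(r_j-d_j+1).
\end{equation}
The correction terms in the Riemann--Roch formula for $mK_X$ are local \cite{Bla}. They vanish at a T-singularity, because it has a $\Q$-Gorenstein smoothing, and this smoothing can be globalised \cite{Loo}. Kawamata--Viehweg vanishing therefore gives
\begin{equation}\label{eq:pluri}
h^0(mK_X)=3+\tfrac12m(m-1)\qquad(m\ge2).
\end{equation}

\begin{rem}\label{rem:contract}
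Conversely, let $\tY$ be a smooth projective surface with $p_g=2$ and $q=0$ containing disjoint T-strings, and define $\Delta$ by \eqref{eq:disc}. Suppose that $M=K_{\tY}+\Delta$ has $M^2=1$ and is positive on every curve outside the strings. By the criteria of Artin and Nakai--Moishezon, contracting the strings gives an I-surface.
\end{rem}

\subsection{Elliptic surfaces}
Our reference is \cite{SS}. Let $Y\to\pp^1$ be a minimal elliptic surface with $\chi(\mathcal O_Y)=3$, that is, with Euler number $36$. Then $p_g=2$, $q=0$ and
\begin{equation}\label{eq:rho}
\rho(Y)\le h^{1,1}(Y)=30.
\end{equation}
If there is a section, then $K_Y$ is the class $F$ of a fibre and every section is a $(-3)$-curve.

The next lemma is an instance of the method of Miranda and Persson \cite{MP}; for $I_{29}$ see also \cite{Shi}.

\begin{lem}\label{lem:fibres}
There are elliptic surfaces over $\pp^1$ with a section and singular fibres $I_n+(36-n)I_1$ for every $1\le n\le29$, and $I_n+I_2+(34-n)I_1$ for every $1\le n\le 28$.
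\end{lem}
\begin{proof}
Take a plane tree with seven leaves and five trivalent vertices, and attach a loop to each leaf. The result is a trivalent plane graph with $12$ vertices, with one face of length $29$ and seven of length $1$. Starting instead from a tree with six leaves, and also inserting a digon into one edge of the tree, we get $12$ vertices and faces of lengths $28,2,1,\dots,1$.

Each graph defines permutations $\sigma_0,\sigma_1,\sigma_\infty$ of its $36$ half-edges, with product $1$, that generate a transitive group. The first two have cycle types $3^{12}$ and $2^{18}$, and the cycles of $\sigma_\infty$ are the faces. An $n$-cycle is the product of a transposition and an $(n-1)$-cycle. So we may shorten the long cycle of $\sigma_\infty$ as often as we like, adding a simple branch point each time; this does not change the total ramification.

By Riemann's existence theorem we obtain a map $J\colon\pp^1\to\pp^1$ of degree $36$ with the desired pole orders, such that all zeros of $J$ are triple and all zeros of $J-1$ are double. Thus $J=g_2^3/(g_2^3-27g_3^2)$ for coprime binary forms of degrees $12$ and $18$, and $y^2=4x^3-g_2x-g_3$ is the required surface.
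\end{proof}

\section{The examples}

\subsection{The case of index $2$}\label{sec:index2}

\begin{example}\label{ex:a}
Let $n\ge4$ and let $Y\to\pp^1$ be a minimal elliptic surface with $\chi=3$ such that:
\begin{itemize}
\item the only reducible fibre has type $I_n$, with components $C_0,\dots,C_{n-1}$ in cyclic order;
\item there are disjoint sections $O$ and $P$ meeting $C_0$ and $C_2$ respectively.
\end{itemize}
Then $O,C_0,C_{n-1},\dots,C_2,P$ is a string $[3,2,\dots,2,3]$ of length $d=n+1$. The divisor $M=F+\Delta$ has $M^2=MF=1$. A curve outside the string is horizontal, or an irreducible fibre, or $C_1$, and $M$ is positive on all of these. By Remark \ref{rem:contract} we get an I-surface whose only singular point has type $\frac1{4d}(1,2d-1)$.
\end{example}

We shall show that such a $Y$ exists for $4\le n\le28$. This covers $5\le d\le 29$.

\begin{rem}\label{rem:small}
The cases $d=1,2,3$ are in \cite[Prop.~3.4]{FPRR}. For $d=4$, consider the curve $x_1^2y^4+x_2^8y+x_1^{10}=0$ in $\pp(1,1,2)$. It is smooth away from the vertex. On the resolution of the vertex, its strict transform meets the exceptional curve $w=0$ in a single point, where it has the equation $s^2+w^3+s^{10}w^4=0$. This is an $A_2$ point, so \cite[Example~3.1]{FPRR} yields the required surface.
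\end{rem}

\begin{prop}\label{prop:29}
There is a surface $Y$ as in Example \ref{ex:a} with $n=28$.
\end{prop}
\begin{proof}
Let $\alpha_1,\dots,\alpha_{13}$ be the simple roots of the positive definite lattice $A_{13}$, and let $\beta_1,\beta_2,\beta_3$ be the outer simple roots of $D_4$. Stars denote fundamental weights. Define an even lattice $W$ of rank $18$ by adjoining to $A_{13}\oplus D_4$ a basis vector $p$ with $p^2=4$ and $p\alpha_1=p\beta_1=1$, orthogonal to the other simple roots. The component of $p$ orthogonal to $A_{13}\oplus D_4$ is $p_0=p-\alpha_1^*-\beta_1^*$, and
\[p_0^2=4-\tfrac{13}{14}-1=\tfrac{29}{14}>2.\]
So $W$ is positive definite of determinant $14\cdot4\cdot\frac{29}{14}=116$, and all its roots lie in $A_{13}\oplus D_4$.

The vectors $\alpha_7^*+\beta_2^*$, $\alpha_7^*+\beta_3^*$ and $\frac{14}{29}p_0$ lie in $W^*$ and have orders $2,2,29$ modulo $W$. Their squares are $\frac92,\frac92,\frac{14}{29}$ and their mutual products are integers. Hence they generate $W^*/W$. Let $T=\langle2\rangle\oplus\langle58\rangle$, with basis $e_1,e_2$. The generators $\frac12e_1,\frac12e_2,\frac6{29}e_2$ of $T^*/T$ have the same orders, integral mutual products, and squares $\frac12,\frac{29}2,\frac{72}{29}$. These agree with the previous squares modulo $2$, so $W$ and $T$ have isomorphic discriminant forms.

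Let $U$ be the hyperbolic plane. By \cite[\S1.6]{Nik}, the lattices $U\oplus W(-1)$ and $T$ are orthogonal complements in an even unimodular lattice of signature $(3,19)$. By surjectivity of the period map there is a K3 surface with N\'eron--Severi lattice $U\oplus W(-1)$. It has an elliptic fibration with a section and frame lattice $W(-1)$, see \cite{SS}. Its reducible fibres are therefore $I_{14}$ and $I_0^*$, and $p$ gives a section of height $\frac{29}{14}$.

Let $Y$ be the minimal model of the quadratic base change branched at these two fibres. They become $I_{28}$ and a smooth fibre, and all other fibres are irreducible. The Euler number of $Y$ is $28+2(24-14-6)=36$. The section pulls back to a section $P$ of height $\frac{29}7$. If the zero section $O$ meets $C_0$ and $P$ meets $C_i$, the height formula reads
\[\frac{29}7=6+2\,PO-\frac{i(28-i)}{28},\qquad\text{that is,}\qquad(14-i)^2=144-56\,PO.\]
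As $88$ and $32$ are not squares, $PO=0$ and $i=2$ or $26$. Reversing the cyclic order if necessary, we have $i=2$.
\end{proof}

For the other values of $n$ we consider Weierstrass equations
\begin{equation}\label{eq:weier}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x,
\end{equation}
where $a_1,a_2,a_3,a_4$ are polynomials in $t$ of degrees at most $3,6,7,10$. They are parametrised by $\mathbb A^{30}_\Z$. The usual quantities
\[b_2=a_1^2+4a_2,\quad b_4=a_1a_3+2a_4,\quad b_6=a_3^2,\quad b_8=a_2a_3^2-a_1a_3a_4-a_4^2\]
have degrees at most $6,10,14,20$. So the discriminant $\dd=-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6$ has degree at most $32$.

\begin{lem}\label{lem:weier}
Over $\C$, suppose that $\deg b_2=6$, $\deg a_3=7$, and $\dd$ is squarefree of degree $36-n$. Then \eqref{eq:weier}, with $P=(0,0)$, defines a surface $Y$ as in Example \ref{ex:a}.
\end{lem}
\begin{proof}
The fibres over finite $t$ are irreducible. After completing the square, the equation is $y^2=4x^3+b_2x^2+2b_4x+a_3^2$ and $P=(0,a_3)$. At infinity use the coordinates $s=1/t$, $s^6x$, $s^9y$. Then $b_2$ becomes a unit, $b_4$ has order at least $2$ in $s$, and $a_3$ has order $2$. So the fibre has type $I_n$, the Euler number is $36$, and $P$ is disjoint from the zero section and passes through the node.

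By the Morse lemma the equation near the node is $y^2-\tilde x^2=s^n$, after analytic changes of $x$ and $s$. The section $P$ meets $C_i$, where $i$ and $n-i$ are the orders of $y\pm\tilde x$ along $P$; we may assume $i\le n-i$. Since $y$ has order $2$ along $P$, we get $i=2$ if $i<n-i$. If $i=n-i$, then $i\le2$, and $n\ge4$ again gives $i=2$.
\end{proof}

Let $\psi\colon\mathbb A^{30}_\Z\to\mathbb A^{23}_\Z$ be given by the coefficients of $t^{10},\dots,t^{32}$ in $\dd$. Let $\cU$ be the open subscheme of $\psi^{-1}(0)$ where $\deg b_2=6$, $\deg a_3=7$, and $\dd$ is squarefree of degree $9$. The following is proved in \S\ref{sec:char2}.

\begin{prop}\label{prop:char2}
For $k=\overline\F_2$, the scheme $\cU_k$ has a non-empty open subset of dimension at most $7$.
\end{prop}

\begin{cor}\label{cor:28}
There is a surface $Y$ as in Example \ref{ex:a} for every $4\le n\le27$.
\end{cor}
\begin{proof}
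Let $z\in\cU$ be a closed point in the image of this open subset. By Krull's theorem $\dim\mathcal O_{\cU,z}\ge31-23=8$, whereas $\dim\mathcal O_{\cU,z}/(2)\le7$. So some component of $\cU$ through $z$ dominates $\operatorname{Spec}\Z$. By semicontinuity of the fibre dimension there is a point $z_0\in\cU(\C)$ at which $\cU_\C$ has dimension at most $7$. Lemma \ref{lem:weier} applied to $z_0$ settles $n=27$.

The fibre of $\psi\colon\C^{30}\to\C^{23}$ has dimension $7$ at $z_0$, so $\psi$ is open near $z_0$. Fix $10\le m\le32$. For small $\epsilon\ne0$ there are then points $z_\epsilon\to z_0$ with discriminant $\epsilon t^m+\dd_\epsilon$, where $\dd_\epsilon$ has degree $9$ and tends to the discriminant $\dd_0=ct^9+\dotsb$ of $z_0$. Nine roots of $\epsilon t^m+\dd_\epsilon$ tend to the distinct roots of $\dd_0$. After multiplication by $\epsilon^{1/(m-9)}$, the others tend to the distinct roots of $t^{m-9}+c$. So this polynomial is squarefree, and Lemma \ref{lem:weier} applies with $n=36-m$.
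\end{proof}

\subsection{A computation in characteristic $2$}\label{sec:char2}
In this subsection we work over $k=\overline\F_2$. A polynomial in $k[t]$ has zero derivative if and only if it is a square, and every derivative is a square. Writing $a=a_1$ and $L=a_3$, we have $b_2=a^2$ and
\[\dd=a^4(a_4^2+aLa_4+a_2L^2)+a^3L^3+L^4.\]
We first eliminate $a_2$ and $a_4$.

\begin{lem}\label{lem:elim}
Let $a$ be a monic cubic, let $L$ have degree $7$ and be coprime to $a'$, and let $c\in k^*$. Let $e$ be the remainder of $L$ modulo $a$, and put $Q=(aL)'$. There exist $a_2,a_4$ of degrees at most $6,10$ for which $\dd$ has leading term $ct^9$ if and only if, for some $\sigma\in k$,
\begin{equation}\label{eq:cond}
e^3\equiv c\pmod a\quad\text{and}\quad H^2+cL'Q=\sigma^2L^2,\quad\text{where }H=\Bigl(\frac{e^2L+c}{a}\Bigr)'.
\end{equation}
In this case $L$ and $\dd$ are squarefree, and the possible pairs $(a_2,a_4)$ form a set of dimension at most $4$.
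\end{lem}
\begin{proof}
Put $\dd_0=ca^3+e^4$. We have $\dd+e^4\equiv a^3L^3\pmod{a^4}$. Hence, if $\dd$ has leading term $ct^9$, then $\dd=\dd_0$ and $e^3\equiv c\pmod a$. We assume this congruence from now on. Then $a$ is coprime to $L$, $H$ is a polynomial of degree at most $6$, and
\begin{equation}\label{eq:H}
a^2H=e^2Q+ca'.
\end{equation}
With $Z=a^2a_4+L^2$, the equation $\dd=\dd_0$ becomes
\begin{equation}\label{eq:Z}
Z^2+a^3LZ+\dd_0=a^4L^2a_2.
\end{equation}
Differentiating and reducing modulo $L$, we see that \eqref{eq:Z} implies
\begin{equation}\label{eq:QZ}
QZ\equiv ca'\pmod L.
\end{equation}
For any $Z$ satisfying \eqref{eq:QZ} we have, modulo $L^2$,
\begin{equation}\label{eq:key}
Q^2(Z^2+a^3LZ+\dd_0)\equiv c^2a'^2+ca^3a'LQ+Q^2(ca^3+e^4)=a^4(H^2+cL'Q).
\end{equation}
The equality uses \eqref{eq:H} and $Q+a'L=aL'$. Thus \eqref{eq:Z} forces $L^2$ to divide $H^2+cL'Q$. This polynomial has degree at most $14$, which proves \eqref{eq:cond}.

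Conversely, assume \eqref{eq:cond}. At a multiple root of $L$ the polynomials $Q$ and $H$ would vanish, and then so would $a'$ by \eqref{eq:H}. Hence $L$ is squarefree and $Q$ is invertible modulo $L$. So \eqref{eq:QZ} determines $a_4$ modulo $L$, which leaves a $4$-dimensional space of choices of degree at most $10$. For each choice the left side of \eqref{eq:Z} is divisible by $L^2$, by \eqref{eq:key}. It equals
\[a^4a_4^2+a^5La_4+(L+e)^4+a^3(L^3+c),\]
so it is also divisible by $a^4$ and has degree at most $32$. Therefore \eqref{eq:Z} has a unique solution $a_2$, and $\deg a_2\le6$.

It remains to see that $\dd_0$ is squarefree. Translate $t$ so that $a'=t^2$. Write $L'=B^2$, $Q=R^2$, $H=G^2$ and $c=\gamma^2$. Taking square roots in \eqref{eq:cond} and \eqref{eq:H} gives
\begin{equation}\label{eq:roots}
G^2+\gamma BR=\sigma L,\qquad aG=eR+\gamma t.
\end{equation}
The derivative of the first equation says that $B(\gamma R+\sigma tB)$ is a square. The cubic $B$ has a root of odd multiplicity, which must then be a root of $R$. Since $Q=t^2L+aL'$ and $L$ is squarefree, this root is $0$. Hence
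\begin{equation}\label{eq:at0}
B(0)=R(0)=0,\qquad G(0)^2=\sigma L(0),\qquad a(0)G(0)=0.
\end{equation}
Now $\dd_0'=ca^2t^2$, and $\dd_0$ is coprime to $a$. So we only need $\dd_0(0)\ne0$, which is clear if $a(0)=0$.

Suppose that $a(0)\ne0$. Then $G(0)=0$ and $\sigma=0$, so $G^2=\gamma BR$. The only common root of $B$ and $R$ is $0$, where $B$ has odd order, and $R\neq0$ has degree at most $4$. Thus $B=tB_1^2$ and $R=tR_1^2$ with $\deg B_1=1$ and $\deg R_1\le1$. From $t^2L=Q+aL'$ we get $L=R_1^4+aB_1^4$, and the second equation in \eqref{eq:roots} becomes $\gamma^{1/2}aB_1R_1=eR_1^2+\gamma$. The left side has larger degree than the right side, a contradiction. So in fact
\begin{equation}\label{eq:a0}
a(0)=0,
\end{equation}
and the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char2}]
Let $\cU^\circ\subset\cU_k$ be the open set where $L$ is coprime to $a'$, $\deg Q=8$, and $e$ is not constant. By the coefficient of $t^{14}$ in \eqref{eq:cond}, the condition $\deg Q=8$ means $\sigma\ne0$. The set $\cU^\circ$ is preserved by the $3$-dimensional group generated by affine changes of $t$ and the scalings $a_i\mapsto\nu^ia_i$. By Lemma \ref{lem:elim} it suffices to show that, modulo this group, the set of pairs $(a,L)$ that occur in $\cU^\circ$ is finite and non-empty.

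\smallskip
\emph{Step 1: normalisation.} By \eqref{eq:a0} we may assume $a=t^2(t+r)$. The congruence $e^3\equiv c\pmod a$ gives $e=e_0+e_2t^2$ with $c=e_0^3$. As $e$ is not constant, it also gives $r\ne0$, and we rescale to $r=1$. Then $e(1)=\omega e_0$ for one of the two primitive cube roots of unity $\omega$. Thus
\[a=t^2(t+1),\qquad e=e_0\epsilon^2,\qquad\epsilon=1+\omega t,\qquad \epsilon^6+1=a\,(t+1)(t+\omega)^2.\]
Write the quartic $(L+e)/(e_0a)$ as $h^2+(t+1)\xi^2$, with $\deg h=2$ and $\deg\xi\le1$. Put $w=t(t+1)\xi+\epsilon$ and $g=\epsilon^2\xi+t+\omega$. Then
\[L=e_0(ah^2+w^2),\qquad L'=e_0t^2h^2,\qquad Q=e_0t^2w^2,\qquad H=e_0^3g^2.\]
Note that $L(0)=e_0\ne0$, so any such $L$ is coprime to $a'$. With $\lambda^2=e_0$ and $\kappa=\sigma/\lambda^3$, condition \eqref{eq:cond} with $\sigma\neq0$ becomes
\begin{equation}\label{eq:hw}
\lambda g^2+t^2hw=\kappa(ah^2+w^2),\qquad\kappa\lambda\ne0.
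\end{equation}

\smallskip
\emph{Step 2: three scalar equations.} The derivative of \eqref{eq:hw} gives $h'w+hw'=\kappa h^2$. Since $L$ is squarefree, $h$ and $w$ are coprime. So $h$ divides $h'$, whence $h'=0$ and $h=w'/\kappa$. Write $\xi=v^2t+u^2+\omega$ with $u,v\in k$. Then
\begin{align*}
w&=v^2t^3+(v^2+u^2+\omega)t^2+u^2t+1=q^2+tp^2,\\
g&=\omega^2v^2t^3+(\omega^2u^2+1)t^2+(v^2+1)t+u^2,
\end{align*}
where $p=vt+u$ and $q=(v+u+\omega^2)t+1$. We have $h=p^2/\kappa$, so $\deg h=2$ means $v\ne0$. Substitute this in \eqref{eq:hw}, multiply by $\kappa$ and take the square root. With $\mu^2=\kappa\lambda$, we obtain the equivalent equation
\[tp(p+q)+\kappa w=\mu g.\]
Its constant term is $\kappa=\mu u^2$. The coefficients of $t,t^2,t^3$ give
\begin{equation}\label{eq:system}
\begin{aligned}
\mu(v^2+u^4+1)&=u(u+1),\\
\mu(u^2v^2+u^4+u^2+1)&=v(u+1)+u(u+\omega^2),\\
\mu v(u^2+\omega^2)&=u+\omega^2.
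\end{aligned}
\end{equation}
Conversely, a solution of \eqref{eq:system} with $uv\mu\ne0$ determines $\kappa$, $\lambda$, $\xi$ and $h$ satisfying \eqref{eq:hw}, and hence a pair $(a,L)$ occurring in $\cU^\circ$.

\smallskip
\emph{Step 3: solving the system.} Put
\[\alpha=u+\omega^2,\qquad\beta=u^2+\omega^2,\qquad D=\omega u^3+1,\qquad C=u(u+1)D+\omega.\]
The last equation of \eqref{eq:system} is $\mu v\beta=\alpha$. Since $\alpha$ and $\beta$ have no common zero, both are non-zero. Given this equation, the first equation and the sum of the second with $u^2$ times the first are equivalent to
\begin{align}
\alpha v+\beta(u^4+1)\mu&=\beta u(u+1),\label{eq:lin1}\\
(u+1)v+(u^6+u^4+1)\mu&=u^4+u^3+u^2+\omega^2u.\label{eq:lin2}
\end{align}
We may replace \eqref{eq:lin2} by $\alpha\cdot\eqref{eq:lin2}+(u+1)\cdot\eqref{eq:lin1}$, which reads $uC\mu=uD$. As $C$ and $D$ have no common zero, both are non-zero, and
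\[\mu=D/C,\qquad v=\alpha C/(\beta D).\]
Finally, \eqref{eq:lin1} becomes $\varphi(u)=0$, where
\begin{align*}
\varphi(u)&=\alpha^2C^2+(u^4+1)\beta^2D^2+u(u+1)\beta^2CD\\
&=u^{10}+\omega^2(u^9+u^8+u^6+u^5+u^4+u+1).
\end{align*}
So the solutions correspond to the roots of $\varphi$ with $u\alpha\beta CD\ne0$, and there are finitely many.

We have $\varphi(0)=\omega^2$, $\varphi(1)=\omega$ and $\varphi(\omega)=1$. Also $\varphi\ne(u+\omega^2)^{10}$, because $\varphi$ is not a square. Hence $\varphi$ has a root outside $\F_4$. There $u(u+1)\alpha\beta\ne0$, and the first expression for $\varphi$ shows that if one of $C,D$ vanished, both would. Thus a solution exists.
\end{proof}

\subsection{Surfaces with a point of type $\frac1{18}(1,5)$}
The modifications in this subsection and the next go back to \cite{RU,FPRR,CFPRR,MNU}. We apply them to the surfaces of Lemma \ref{lem:fibres}. In both examples $S$ is a section, and $\Theta$ is the component of the chosen fibre $I_{d+1}$ that meets $S$.

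\begin{example}\label{ex:b}
Let $0\le d\le27$, and let $Y$ have singular fibres $I_{d+1}+I_2+(33-d)I_1$. Let $C$ be the component of the additional fibre $I_2$ that meets $S$. Blow up the nodes of $I_{d+1}$ lying on $\Theta$. Then $\Theta,S,C$ is a string $[4,3,2]$, and the other $d$ components of $I_{d+1}$ form a T-string of index $2$ if $d>0$. We have
\[M\equiv\tfrac32F+\tfrac23S+\tfrac16\Theta+\tfrac13C,\qquad M^2=\tfrac32\,MF=1.\]
Every vertical curve outside the strings meets $S+\Theta+C$. So Remark \ref{rem:contract} gives an I-surface with exactly the singularities in (b).
\end{example}

\subsection{Surfaces with a point of type $\frac1{25}(1,14)$}\label{sec:25}
To \emph{modify} a node means to blow it up, and then to blow up one of the two points where the exceptional curve meets the branches. The first exceptional curve becomes a $(-2)$-curve attached to the other branch. We call it the \emph{tail}.

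\begin{example}\label{ex:c}
Let $0\le d\le28$, and let $Y$ have singular fibres $I_{d+1}+(35-d)I_1$. Modify the nodes of $I_{d+1}$ lying on $\Theta$, in such a way that exactly one tail $C$ is attached to $\Theta$. Then $S,\Theta,C$ is a string $[3,5,2]$. If $d>0$, the other $d$ components and the other tail form the string of $\frac1{9d}(1,3d-1)$. We have
\[M\equiv\tfrac53F+\tfrac35S+\tfrac2{15}\Theta+\tfrac1{15}C,\qquad M^2=\tfrac53\,MF=1.\]
Again every vertical curve outside the strings meets $S+\Theta+C$, and we get an I-surface with exactly the singularities in (c).
\end{example}

\section{The classification: proof of Theorem \ref{thm:main} and Corollary \ref{cor:moduli}}\label{sec:class}

Let $X$ be an I-surface with only T-singularities, not all canonical, and keep the notation of \S\ref{sec:setup}.

\begin{lem}\label{lem:section}
The surface $Y$ is elliptic over $\pp^1$. If $\tY=Y$, then $X$ has exactly one non-canonical point, and its index is $2$. Otherwise $\Delta$ has exactly one horizontal component $S$. This component is a section, and its coefficient $\delta$ is at least $\frac12$.
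\end{lem}
\begin{proof}
We have $1=MK_{\tY}=K_Y^2+\Delta\cdot\eta^*K_Y+ME$, and all three terms are non-negative. If $E=0$, the second is positive. If $E\ne0$, the third is positive, since $E$ contains a $(-1)$-curve. Hence $K_Y^2=0$, and $Y$ is elliptic over $\pp^1$ with $K_Y-F$ nef.

If $E=0$, the claim follows from \eqref{eq:K2}. If $E\ne0$, then $0<MF=\Delta F<1$. A horizontal component $\Gamma$ of $\Delta$ has $K_{\tY}\Gamma\ge1$, so its coefficient is at least $\frac12$ by Lemma \ref{lem:coeff}. The claim follows.
\end{proof}

In the next three lemmas we assume $\tY\ne Y$. Then $K_Y\sim F$ and $M=F+V+\delta S$, where $V=E+\Delta-\delta S$ is effective and vertical. For $p\in\pp^1$ we introduce:
\begin{itemize}
\item the fibre $F_p$ of $\tY$ over $p$, and the largest number $c_p$ with $V\ge c_pF_p$;
\item the strict transform $\Theta_p$ of the component of the fibre of $Y$ that meets $\eta(S)$, and its coefficient $\beta_p$ in $\Delta$.
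\end{itemize}
Thus $0\le c_p\le\beta_p<1$. Put $c=\sum c_p$ and $N=V-\sum c_pF_p\ge0$. Then
\begin{equation}\label{eq:vol}
1=M^2=(1+c)\delta+MN\ge(1+c)\delta.
\end{equation}

We identify $H^0(mK_X)$ with the space of rational functions $\phi$ such that $\operatorname{div}\phi+m(F+V+\delta S)\ge0$. Such a function has a pole of order at most $\lfloor m\delta\rfloor$ along $S$, and never a simple pole, because the fibres are elliptic. Let $n_j(m)$ be the dimension of the subspace where the pole order is at most $j$. Then
\begin{equation}\label{eq:count}
n_0(m)=m+1+\sum\lfloor mc_p\rfloor,\qquad n_2(5)\le6+\sum\lfloor5c_p\rfloor+\sum\lfloor5\beta_p\rfloor.
\end{equation}
Indeed, the functions without a pole along $S$ come from $\pp^1$. Those counted by $n_2(5)$ are sections of $\mathcal O_Y(5F+\lfloor5\eta_*V\rfloor+2\eta(S))$. This bundle has degree $\sum\lfloor5\beta_p\rfloor-1$ on $\eta(S)$, and restricting to that curve gives the inequality.

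\begin{lem}\label{lem:delta}
There is only one point, say $0\in\pp^1$, with $c_p\ne0$. Moreover $MN=0$, and $(c,\delta)$ equals $(\frac12,\frac23)$ or $(\frac23,\frac35)$.
\end{lem}
\begin{proof}
For $m=2$, formulas \eqref{eq:pluri} and \eqref{eq:count} give $\sum\lfloor2c_p\rfloor=1$; say $c_0\ge\frac12$. By \eqref{eq:vol} we get $\delta\le\frac23$, and equality implies all claims.

If $\delta<\frac23$, then $m=3$ gives $\sum\lfloor3c_p\rfloor=2$, so $c\ge\frac23$ and $\delta\le\frac35$. If $\delta=\frac35$, then $c=\frac23$ and $MN=0$. In this case all $3c_p$ are integers, so $c_0=c$. It remains to exclude $\frac12\le\delta<\frac35$. In this range \eqref{eq:disc} gives $S^2\ge-4$.

Suppose that $S^2=-3$. Then $\eta$ is an isomorphism near $S$, and \eqref{eq:disc} gives $\sum\beta_p=3\delta-1<\frac45$. Therefore $13=h^0(5K_X)=n_2(5)\le6+3+3$, which is false.

Suppose that $S^2=-4$. The coefficients of the neighbours of $S$ add up to $4\delta-2<\frac25$. By Lemma \ref{lem:coeff} all other curves in the string of $S$ are $(-2)$-curves. So this string has index $2$; it is $[4]$, and $\delta=\frac12$. Exactly one blow-up is centred on the section. It lies over $0$, because $\Theta_0$ is a component of $\Delta$ and hence is disjoint from $S$.

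Let $Y_1\to Y$ be this blow-up, $G$ its exceptional curve, and $\Phi'\equiv F-G$ the strict transform of the fibre over $0$. On $\tY$ the strict transform of $G$ and the curves $\Theta_p$ with $p\ne0$ meet $S$, so they are not components of $\Delta$. Hence, for some $\frac12\le\gamma<1$, the image $M_1$ of $M$ on $Y_1$ satisfies
\[M_1\le D+B,\qquad D=F+G+\gamma\Phi'+\tfrac12S\equiv(1+\gamma)F+(1-\gamma)G+\tfrac12S,\]
where $B$ is vertical and disjoint from $S+G$. We have $DS=0$ and $DG=\gamma-\frac12$, so $D$ is nef. Also $DB=0$ and $D^2=2\gamma-\gamma^2$ lies in $(0,1)$. Thus $0\le DM_1\le D^2$, and the Hodge index theorem on $\tY$ gives $M^2\le D^2<1$. This is a contradiction.
\end{proof}

Let $\Phi$ be the fibre of $Y$ over $0$, and write $\Theta=\Theta_0$. A component of $\Phi$ of multiplicity $m$ has coefficient at least $cm\ge m/2$ in $\Delta$. So $\Phi$ is reduced with rational components: it has type $I_n$ with $n\ge1$, $II$, $III$ or $IV$.

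The \emph{weight} of a vertical curve is its coefficient in $cF_0-E$. Weights are computed one blow-up at a time, starting from $c\Phi$: blowing up a point where the current weighted divisor has multiplicity $m$ creates a curve of weight $m-1$. We use three rules.
\begin{enumerate}
\item[(W1)] A curve of positive weight lies in a T-string, with coefficient at least its weight.
\item[(W2)] Only points of multiplicity $m\ge1$ are blown up.
\item[(W3)] Every $(-1)$-curve $G$ has $\Delta G>1$.
\end{enumerate}
Rule (W1) restates $N\ge0$, and (W3) restates $MG>0$. For (W2), note that $(-1)$-curves have weight $0$, because $MN=0$. At the first centre with $m<1$ the weighted divisor would still be effective. All curves above that centre would then have negative weight, since an effective divisor of multiplicity less than $1$ defines a terminal pair. But one of these curves is a $(-1)$-curve.

In particular $\eta$ is an isomorphism away from the singular points of $\Phi$. So $S^2=-3$ and $3\delta=1+\sum\beta_p$, and every T-string not containing $S$ lies in $F_0$.

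\begin{lem}\label{lem:b}
If $c=\frac12$, the non-canonical points of $X$ are as in {\rm(b)}, with $d\le27$.
\end{lem}
\begin{proof}
By (W1) and (W2) there are the following possibilities.
\begin{itemize}
\item $I_n$ or $II$: some singular points of $\Phi$ are blown up once.
\item $III$: the singular point is blown up, and then possibly the common point of the two components. In the latter case the first exceptional curve gives an $A_1$ point of $X$.
\item $IV$: the singular point is blown up, giving a curve of weight $\frac12$, and then at least one of its three intersection points with the components.
\end{itemize}
In each case the components of $\Delta$ in $F_0$ form strings $[4]$ or $[3,2,\dots,2,3]$, and every $(-1)$-curve has intersection number $2$ with their union.

Let $\ell$ be the length of the one containing $\Theta$. The curve $\Theta$ is an end of it, since $S$ is attached to $\Theta$. Solving \eqref{eq:disc} along it gives
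\[\beta_0=\frac12+\frac23\cdot\frac{2\ell-1}{4\ell}=\frac56-\frac1{6\ell}.\]
As $\sum\beta_p=1$, the curve $S$ has a second neighbour $C$, with coefficient $\frac16+\frac1{6\ell}$. This is at least $\frac13$ by Lemma \ref{lem:coeff}, so $\ell=1$. By \eqref{eq:disc} the string of $S$ ends at the $(-2)$-curve $C$, so it is $[4,3,2]$.

The other strings have all coefficients $\frac12$, so every $(-1)$-curve meets $\Theta$ by (W3). For $I_1$ and $II$ there is no further string. Otherwise there is exactly one, of length $d=n-1$ for $I_n$, $d=1$ for $III$, and $d=3$ for $IV$. The curve $C$ lies in a second reducible fibre of $Y$. So for $\Phi$ of type $I_{d+1}$ we have $\rho(Y)\ge d+3$, and \eqref{eq:rho} gives $d\le27$.
\end{proof}

\begin{lem}\label{lem:c}
If $c=\frac23$, the non-canonical points of $X$ are as in {\rm(c)}, with $d\le28$. The string $[3,5,2]$ begins with $S,\Theta$. The fibre $\Phi$ has type $I_{d+1}$, or type $II$ with $d=0$, or type $III$ with $d=2$.
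\end{lem}
\begin{proof}
Here $\sum\beta_p=\frac45$ and $\beta_0\ge\frac23$. A second neighbour of $S$ would have coefficient at least $\frac3{10}$, which is too large. So $S$ is an end of its string and $\beta_0=\frac45$. By \eqref{eq:disc}, the other neighbour of $\Theta$ has coefficient
\begin{equation}\label{eq:next}
(7+\Theta^2)/5,
\end{equation}
where the value $0$ means that there is none. Type $IV$ is impossible by (W1), since the first exceptional curve would have weight $1$.

Suppose that a transverse crossing of two branches of weight $\frac23$ is blown up. The new curve has weight $\frac13$, so it lies in a T-string. By (W2) only its two crossing points can be blown up further. Since neither $[1]$ nor $[3]$ is a T-string, exactly one of them is. Thus the crossing is modified in the sense of \S\ref{sec:25}.

\emph{Type $I_n$.} Modifying $j\ge1$ nodes cuts the cycle into $j$ pieces, which carry $j$ tails in total. A piece without a tail is $[6]$ or $[4,2,\dots,2,4]$, and a piece with two tails has $(-2)$-curves at both ends. None of these is a T-string. So each piece not containing $\Theta$ has exactly one tail, and by counting so does the piece containing $\Theta$. All pieces are therefore $[5,2]$ or $[4,2,\dots,2,3,2]$, and $\Theta$ is the first curve of its piece.

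If $\Theta^2=-4$, the next curve has weight $\frac23$ and coefficient $\frac35$ by \eqref{eq:next}, contrary to (W1). So the string of $S$ is $[3,5,2]$. A $(-1)$-curve $G$ not meeting this string would have $\Delta G=\frac23+\frac13$, contrary to (W3). Hence exactly the nodes on $\Theta$ are modified, as in Example \ref{ex:c}, and $d=n-1$. From $d+2\le\rho(Y)$ we get $d\le28$.

\emph{Type $II$.} The first exceptional curve $C$ has weight $\frac13$ and is tangent to $\Theta$, so the point of tangency must be blown up. This gives the string $[3,5,2]$. The only further centre allowed by (W2) is $\Theta\cap C$, and blowing it up would leave $C$ as a string $[3]$.

\emph{Type $III$.} The first exceptional curve $C_1$ has weight $\frac13$ and passes through the common point of the two components $\Theta,\Theta'$. So this point is blown up, giving a curve $C_2$ of weight $\frac23$. At this stage $C_2$ is a $(-1)$-curve meeting the disjoint curves $\Theta,\Theta',C_1$, of squares $-4,-4,-2$. The point $C_1\cap C_2$ is not blown up, as this would leave a string $[3]$.

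By \eqref{eq:next} and (W1), the crossing $\Theta\cap C_2$ is modified with the tail on $\Theta$. We now have the strings $[3,5,2]$ and $[4,3,2]$, the latter formed by $\Theta',C_2,C_1$. Modifying $\Theta'\cap C_2$ would produce either a string $[6]$, or two strings $[5,2]$ joined by a $(-1)$-curve violating (W3). So there are no more blow-ups, and $d=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\tY=Y$, then by Lemma \ref{lem:section} the only non-canonical point has type $\frac1{4d}(1,2d-1)$. Its $d$ exceptional curves span a negative definite lattice, so $d\le\rho(Y)-1\le29$. If $\tY\ne Y$, apply Lemmas \ref{lem:delta}, \ref{lem:b} and \ref{lem:c}.

Existence in case (a) follows from Remark \ref{rem:small} for $d\le4$, from Corollary \ref{cor:28} for $5\le d\le28$, and from Proposition \ref{prop:29} for $d=29$. Cases (b) and (c) are realised by Examples \ref{ex:b} and \ref{ex:c}.
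\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moduli}]
In case (a), $X$ is irreducible and $2K_X$ is Cartier. By \cite[Thms.~1.1 and 4.1]{CFPR}, such an I-surface is a hypersurface of degree $10$ in $\pp(1,1,2,5)$ and is smoothable.

In case (b) we show that the canonical ring $R$ has the form found in \cite[\S3.2]{FPRR} for $d=0$. Here $c=\frac12$, $\delta=\frac23$, and the non-zero $\beta_p$ are $\frac23$ and $\frac13$. Choose a basis $x_1,x_2$ of $R_1$ with $x_2$ corresponding to $F_0$. Then $y=x_1^3/x_2$ lies in $R_2$. By \eqref{eq:count} we have $n_0(3)=5<6$ and $n_2(5)\le12<13$. So there are $u\in R_3$ and $z\in R_5$ with poles of orders $2$ and $3$ along $S$. Thus $x_1,x_2,u$ are algebraically independent, and $z$ is not in the fraction field of the subring
\[R'=\C[x_1,x_2,y,u]/(x_1^3-x_2y)\subset R.\]
The Hilbert series of $R'\oplus zR'$ is $(1+t^5)/((1-t)^2(1-t^2))$, which is that of $R$ by \eqref{eq:pluri}. Hence $R=R'\oplus zR'$. After completing the square, $X$ is given in $\pp(1,1,2,3,5)$ by $x_1^3=x_2y$ and $z^2=f_{10}(x_1,x_2,y,u)$. As in \cite[\S3.2]{FPRR}, adding a multiple of $u$ to the first equation and deforming $f_{10}$ gives a $\Q$-Gorenstein smoothing.

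In case (c), smoothable surfaces with $d=0$ and with $d=2$ are constructed in \cite[\S1, items (1) and (3)]{CFPRR}. By Lemma \ref{lem:c} it remains to show that $X$ is not smoothable when $\Phi$ has type $I_n$. We extend the argument of \cite[\S3.3]{FPRR} for $n=1$. Given a smoothing, the bicanonical involutions of the general fibres specialise to an involution $\tau$ of $X$ \cite[\S2.4]{FPRR}. They act as $-1$ on canonical forms, since their quotients are rational. As $p_g$ is constant in the family, so does $\tau$.

The lift of $\tau$ to $\tY$ therefore preserves every fibre. It also preserves $S$, so it induces the inversion on $Y$. The inversion exchanges the two points of $\Theta$ lying over nodes of $\Phi$. But exactly one of these points lies on the $(-2)$-curve of the string $[3,5,2]$, and $\tau$ preserves this curve. This contradiction ends the proof.
\end{proof}

\end{document}
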